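\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\def\R{\mathbb{R}}
\def\eps{\epsilon}
\def\dt{\partial_t}
\def\dx{\partial_x}
\def\dv{\partial_{v_1}}
\def\ls{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\sfb{\mathsf{b}}
\def\sfh{\mathsf{h}}
\def\sfm{\mathsf{m}}

\begin{document}

\title{Optimal Pointwise Estimates and Diffusion Wave Expansion for the One-Dimensional modified Vlasov-Poisson-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
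\maketitle

\begin{abstract}\noindent
We determine the pointwise behavior of small solutions to the one-dimensional modified Vlasov-Poisson-Boltzmann (mVPB) system. The initial perturbation is only assumed to be measurable and of size $\eps(1+x^2)^{-\gamma_0}$, with any $\gamma_0>1/2$. The spatial exponent $1/2$ in the estimate of Li and Zhong is replaced by $\min\{\gamma_0,1\}$, which is the best possible. The solution is shown to be a sum of Burgers and heat waves and of an explicit convergent series of self-similar waves, all determined by the five conserved quantities. The remainder is $O(d^{-2\gamma_0})$ for $\gamma_0<1$ and $O(d^{-2}\log(2+t))$ for $\gamma_0\ge1$, where $d$ is comparable to $\sqrt{1+t}$ plus the distance to the nearest wave front. In particular, for $\gamma_0>3/4$ we compute the exact $t^{-3/2}$ asymptotics between the fronts.
\end{abstract}

\tableofcontents

\section{Introduction}

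Consider ions that collide as hard spheres and whose charge is screened by electrons in thermal equilibrium. Under plane symmetry, their distribution $F(t,x,v)$, $(t,x,v)\in\R_+\times\R\times\R^3$, and the potential $\Phi(t,x)$ solve the modified Vlasov-Poisson-Boltzmann (mVPB) system
\begin{equation}\label{mVPB}
\dt F+v_1\dx F+\dx\Phi\,\dv F=\mathcal Q(F,F),\qquad \dx^2\Phi=\int_{\R^3}F\,dv-e^{-\Phi}.
\end{equation}
Here $\mathcal Q$ is the symmetric bilinear operator given, in the usual notation, by
$$\mathcal Q(F,F)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|(F'F_*'-FF_*)\,d\omega\,dv_*.$$

The Vlasov-Poisson-Boltzmann system near a Maxwellian was solved by Guo \cite{Guo1}. Li, Yang and Zhong analyzed the spectrum of the modified system \cite{LYZ1} and the Green's function of the unmodified one \cite{LYZ2}. The pointwise theory of \eqref{mVPB} is due to Li and Zhong \cite{LZ}, following the approach of Liu and Yu \cite{LY}; see \cite{LQZ} for three dimensions. Put
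$$B_\gamma(t,x)=\Big(1+\frac{x^2}{1+t}\Big)^{-\gamma},\qquad \beta_{\pm1}=\pm\sqrt{8/3},\qquad \beta_0=\beta_2=\beta_3=0.$$
Theorem 1.2 of \cite{LZ} concerns perturbations that are small in a weighted $H^4$ space and that, with their first derivatives, are bounded by a small multiple of $(1+x^2)^{-\gamma_0}$, $\gamma_0>1/2$. It bounds the solution by $(1+t)^{-1/2}\sum_jB_{1/2}(t,x-\beta_jt)$. This bound is not integrable in $x$, does not improve with $\gamma_0$, and does not identify an asymptotic profile.

More is known in the absence of a field. For viscous conservation laws, convergence to Burgers and heat waves was proved by Chern and Liu \cite{CL}, and pointwise by Liu and Zeng \cite{LiuZeng}. For the viscous $p$-system, van Baalen, Popovi\'c and Wayne \cite{BPW} found a hierarchy of higher-order waves with algebraic tails, and Koike \cite{Koike} proved pointwise expansions of every finite order. Li, Wang, Song and Xu \cite{LWSX} subtracted the whole hierarchy, with a remainder $O(t^{-1}\log t)$ on the fronts and $O(t^{-3/2}\log t)$ between them. For the Boltzmann equation, kinetic Burgers waves appear in \cite{LY}. Chang, Wang and Wu \cite{CWW} treated hard potentials and rough compactly supported data. Their leading term solves a nonlinear integral system, and their remainder is $O(t^{-1+\delta})$ on the fronts and $O(t^{-7/4+\delta})$ between them.

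In this paper we remove all derivative assumptions from the pointwise theory of \eqref{mVPB}, find the optimal exponent for every $\gamma_0>1/2$, and expand the solution in explicit waves. For $\gamma_0\geq1$ the remainder is $O(t^{-1}\log t)$ on the fronts and $O(t^{-2}\log t)$ between them.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=M+\sqrt Mf$. Set $\Gamma(f,g)=M^{-1/2}\mathcal Q(\sqrt Mf,\sqrt Mg)$ and $Lf=2\Gamma(\sqrt M,f)=Kf-\nu f$, where $\nu(v)$ is the collision frequency. The null space $N_0$ of $L$ has the orthonormal basis
$$\chi_0=\sqrt M,\qquad \chi_i=v_i\sqrt M\ \ (i=1,2,3),\qquad \chi_4=(|v|^2-3)\sqrt{M/6}.$$
Let $P_0$ be the orthogonal projection onto $N_0$, let $P_1=I-P_0$, and write $P_0f=n\chi_0+\sum_{i=1}^3m_i\chi_i+q\chi_4$. With $\Lambda=(1-\dx^2)^{-1}$ and $Y(\Phi)=e^{-\Phi}+\Phi-1$, the Cauchy problem becomes
\begin{align}
&(\dt+v_1\dx+\Phi_x\dv+\nu)f=Kf+\Phi_x\chi_1+\tfrac12v_1\Phi_xf+\Gamma(f,f),\qquad f(0)=f_0,\label{eqf}\\
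&\Phi=\Lambda(Y(\Phi)-n).\label{eqP}
\end{align}

\noindent\textbf{Notations.} We write $\la f,g\ra=\int fg\,dv$, without complex conjugation, and $\la v\ra=(1+|v|^2)^{1/2}$. The space $L^\infty_k$ has the norm $\|f\|_k=\sup_v\la v\ra^k|f(v)|$. For a speed $b\in\{\beta_{-1},0,\beta_1\}$ put
$$\tau=1+t,\quad \varrho=\tau+|x|,\quad d_b=(\tau+|x-bt|^2)^{1/2},\quad d=\min_bd_b,\quad z_j=\frac{x-\beta_jt}{\sqrt\tau}.$$
Thus $\sqrt\tau\le d\le d_b\ls\varrho$. Implicit constants may depend on $k$ and $\gamma_0$, but not on $\eps$ or on the time interval. A \emph{small solution} is a Borel function $f$ with $\sup_{t,x}\|f\|_k\le\delta_1$ that satisfies \eqref{eqf} in integral form along all characteristics. Here $\delta_1$ is a small fixed constant and $\Phi$ is the small bounded solution of \eqref{eqP}, so that $\Phi_x$ is Lipschitz in $x$.

\medskip
Our first result is the pointwise estimate.

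\begin{thm}\label{th1}
Let $k\ge0$, $\gamma_0>1/2$ and $\gamma=\min\{\gamma_0,1\}$. There are $\delta_0,\delta_1,C>0$ with the following property. If $f_0$ is a Borel function with
\begin{equation}\label{data}
\|f_0(x)\|_k\le\eps(1+x^2)^{-\gamma_0},\qquad \eps\le\delta_0,
\end{equation}
then \eqref{eqf}--\eqref{eqP} has a global small solution, and every small solution satisfies
\begin{align}
\|f(t,x)\|_k+|\Phi(t,x)|&\le C\eps(1+t)^{-\frac12}\sum_{j=-1}^1B_\gamma(t,x-\beta_jt),\label{main1}\\
\|P_1f(t,x)\|_k+|\dx\Phi(t,x)|+|\dt\Phi(t,x)|&\le C\eps(1+t)^{-1}\sum_{j=-1}^1B_\gamma(t,x-\beta_jt).\label{main2}
\end{align}
Suppose in addition that $k\ge1$ and $\|\dx f_0\|_k+\|\dv f_0\|_{k-1}\le\eps(1+x^2)^{-\gamma_0}$. Then the small solution is unique, $\|\dv f\|_{k-1}$ obeys the bound \eqref{main1}, and $\|\dx f\|_k$ obeys the bound \eqref{main2}.
\end{thm}

The case $k=3$ strengthens every estimate in \cite[Theorem 1.2]{LZ}, and needs no Sobolev hypothesis.

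We next define the asymptotic profile. The indices $j,l$ range over $\{-1,0,1,2,3\}$. Let
\begin{gather*}
E_{\pm1}=\tfrac{\sqrt3}4\chi_0\pm\tfrac{\sqrt2}2\chi_1+\tfrac{\sqrt2}4\chi_4,\qquad E_0=\tfrac{\sqrt2}4\chi_0-\tfrac{\sqrt3}2\chi_4,\qquad E_2=\chi_2,\qquad E_3=\chi_3,\\
E_j^*=E_j+\la E_j,\chi_0\ra\chi_0,\qquad a_j=-\la L^{-1}P_1v_1E_j,v_1E_j\ra>0.
\end{gather*}
The conserved quantities contain the energy of the field:
\begin{equation}\label{mass}
\sfm_j=\int_\R\la\tilde f(0,x),E_j^*\ra\,dx,\qquad \tilde f=f+\sqrt{\tfrac23}\,e_\Phi\chi_4,\qquad e_\Phi=\tfrac12\Phi_x^2+1-(1+\Phi)e^{-\Phi}.
\end{equation}
The coupling constants are $c_{2l}=c_{3l}=0$ and
\begin{equation}\label{cjl}
(c_{jl})_{\substack{j=-1,0,1\\ l=-1,\dots,3}}=
\begin{pmatrix}
-\frac{29\sqrt2}{96}&\frac{\sqrt2}{48}&\frac{\sqrt2}{32}&\frac{\sqrt2}6&\frac{\sqrt2}6\\[3pt]
\frac{\sqrt3}3&0&-\frac{\sqrt3}3&0&0\\[3pt]
-\frac{\sqrt2}{32}&-\frac{\sqrt2}{48}&\frac{29\sqrt2}{96}&-\frac{\sqrt2}6&-\frac{\sqrt2}6
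\end{pmatrix}.
\end{equation}
Put
$$h_j(z)=\frac{e^{-z^2/4a_j}}{\sqrt{4\pi a_j}},\quad Z_j(z)=1+\big(e^{-c_{jj}\sfm_j/a_j}-1\big)\int_{-\infty}^zh_j,\quad \Upsilon_j=\frac{h_j/Z_j}{\int_\R h_j/Z_j},\quad \Theta_j=\sfm_j\Upsilon_j.$$
Then $\theta_j=\tau^{-1/2}\Theta_j(z_j)$ is the self-similar solution of mass $\sfm_j$ to $\theta_t+\beta_j\theta_x+c_{jj}(\theta^2)_x=a_j\theta_{xx}$. For $i\ge1$ and $\beta_l\ne\beta_j$, let $\alpha_i=1-2^{-i}$, $\varsigma_{jl}=\operatorname{sgn}(\beta_l-\beta_j)$ and
\begin{equation}\label{Adef}
A^i_{jl}(z)=|\beta_l-\beta_j|^{\alpha_i-1}\,\frac{Z_j(\varsigma_{jl}\infty)}{Z_j(z)}\int_0^\infty h_j(z-\varsigma_{jl}y)\,y^{-\alpha_i}\,dy.
\end{equation}
Define recursively
$$\mu^1_{jl}=c_{jl}\int_\R\Theta_l^2,\qquad \Xi^i_{jl}=-\mu^i_{jl}(A^i_{jl})',\qquad \Xi_j^i=\sum_{l:\,\beta_l\ne\beta_j}\Xi^i_{jl},\qquad \mu^{i+1}_{jl}=2c_{jl}\int_\R\Theta_l\Xi^i_l.$$
The higher-order waves are these profiles, cut off at the front that emits them:
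$$\xi^i_{jl}=\tau^{-\frac{1+\alpha_i}2}\,\Xi^i_{jl}(z_j)\,1_{\{\varsigma_{jl}(x-\beta_lt)<0\}},\qquad \xi_j=\sum_{i\ge1}\ \sum_{l:\,\beta_l\ne\beta_j}\xi^i_{jl}.$$

\begin{thm}\label{th2}
Assume \eqref{data}. Then $|\xi^i_{jl}|\le(C\eps)^{i+1}d^{-2+2^{-i}}$, so the series converges. With $f^a=\sum_j(\theta_j+\xi_j)E_j$, every small solution satisfies
\begin{equation}\label{main3}
\|f-f^a\|_k+|\Phi+\la f^a,\chi_0\ra|\le C\eps\cR,\qquad
\cR=\begin{cases}d^{-2\gamma_0},&\frac12<\gamma_0<1,\\ d^{-2}\log(2+t),&\gamma_0\ge1,\end{cases}
\end{equation}
for all $(t,x)$. In particular, $\|f-\sum_j\theta_jE_j\|_k\le C\eps\,d^{-\min\{2\gamma_0,3/2\}}$.
\end{thm}

The last theorem shows that these estimates are sharp.

\begin{thm}\label{th3}
(1) Assume \eqref{data} with $\gamma_0>3/4$. For $0<|s|<\sqrt{8/3}$ we have, in $L^\infty_k$,
\begin{equation}\label{wake}
\lim_{t\to\infty}t^{3/2}f(t,st)=\sum_{j,l}\frac{\varsigma_{jl}c_{jl}\,\|\Theta_l\|_{L^2}^2}{2|\beta_l-\beta_j|^{1/2}|s-\beta_j|^{3/2}}\,E_j,
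\end{equation}
where the sum is over the pairs for which $s$ lies strictly between $\beta_j$ and $\beta_l$. Unless all five $\sfm_j$ vanish, this limit is nonzero for every such $s$.

(2) For no $\gamma_0>1/2$ can the exponent $\gamma$ in \eqref{main1} be increased.

(3) For $1/2<\gamma_0\le1$ there are data satisfying \eqref{data} with $\|(f-f^a)(t,\sqrt t)\|_k\gtrsim\eps\cR(t,\sqrt t)$ for all large $t$.
\end{thm}

We do not claim uniqueness under \eqref{data} alone, nor that the logarithm in \eqref{main3} is necessary when $\gamma_0>1$.

The proof has a kinetic part and a fluid part. For rough data, $\Phi_x\dv f$ cannot be treated as a source term. We keep it in the transport operator and prove by compactness that $f$ is controlled pointwise by five low-frequency amplitudes (Lemma \ref{slave}). The compactness comes from the change of variables between velocity and position used in \cite{Guo2}. The amplitudes are smooth in $x$, and they satisfy exact conservation laws once the field energy is added as in \eqref{mass}. A similar correction is used for the three-dimensional bipolar system in \cite{TXZ}. For the conservation laws we use the cancellation between different speeds from \cite{LiuZeng}; see also \cite{CWW}. The exponents $\alpha_i$ are those of \cite{BPW,Koike}. At the endpoint we isolate, as in \cite{LWSX}, a translation mode whose coefficient grows at most logarithmically.

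Section \ref{sect2} collects the spectral facts and proves a Liouville lemma. Section \ref{sect3} contains the linear estimates. The three theorems are proved in Section \ref{sect4}.

\section{Spectral analysis}\label{sect2}

We use the following classical facts about hard spheres; see \cite{Glassey} and \cite[Sections 1 and 4]{LZ}. The operator $L$ is self-adjoint on $L^2_v$ and has a spectral gap on $N_0^\perp$. We have $\nu\sim\la v\ra$, and $\nabla\nu$ is bounded. The kernel $\mathsf k(v,v_*)$ of $K$ is symmetric, the map $v\mapsto\mathsf k(v,\cdot)$ is continuous into $L^1$, and
\begin{equation}\label{Kest}
\int|\mathsf k(v,v_*)|\la v_*\ra^{-k}dv_*\ls\la v\ra^{-k-1}\qquad(k\in\R).
\end{equation}
Also $K$ maps $L^2$ to $L^\infty_0$. For $k\ge0$,
$$\|\dv Kf\|_{k-1}\ls\|f\|_k,\quad \|\Gamma(f,g)\|_{k-1}\ls\|f\|_k\|g\|_k,\quad \|\dv\Gamma(f,f)\|_{k-1}\ls\|f\|_k(\|f\|_k+\|\dv f\|_k).$$
Finally, since $\mathcal Q$ vanishes on Maxwellians,
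\begin{equation}\label{maxw}
\Gamma(f,f)=-\tfrac12L\big(f^2/\sqrt M\big)\qquad\text{for }f\in N_0.
\end{equation}

The linearized mVPB operator is $\cB f=Lf-v_1\dx f-\chi_1\dx\Lambda\la f,\chi_0\ra$. Let $\hat\cB(\eta)$ be its symbol, and let $D_x=-\ii\dx$.

\begin{lem}[{\cite[Lemmas 2.2 and 2.5]{LZ}, \cite{LYZ1}}]\label{spec}
For some $r_0>0$ and $|\eta|\le r_0$, the operator $\hat\cB(\eta)$ has five analytic eigenvalues $\lambda_j(\eta)=-\ii\beta_j\eta-a_j\eta^2+O(\eta^3)$. The eigenfunctions $\psi_j(\eta)\in L^2_v$ are analytic, and
$$\psi_j(0)=E_j,\qquad P_1\psi_j'(0)=\ii L^{-1}P_1v_1E_j.$$
The functions $\psi_j^*=\psi_j+(1+\eta^2)^{-1}\la\psi_j,\chi_0\ra\chi_0$ satisfy $\la\psi_l,\psi_j^*\ra=\delta_{jl}$ and $\la\hat\cB f,\psi_j^*\ra=\lambda_j\la f,\psi_j^*\ra$. The semigroup $e^{t\hat\cB(\eta)}$ is uniformly bounded on $L^2_v$. It decays exponentially, uniformly for $\eta$ in compact subsets of $\R\setminus\{0\}$.
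\end{lem}

Take $r_0$ so small that $\operatorname{Re}\lambda_j\le-a_j\eta^2/2$ and $|\lambda_j|\le\frac12\inf\nu$. We have
$$\psi_j=(\nu+\lambda_j+\ii v_1\eta)^{-1}\Big(K\psi_j-\frac{\ii\eta}{1+\eta^2}\la\psi_j,\chi_0\ra\chi_1\Big).$$
Iterating this identity shows that $\psi_j$ is $C^1$ in $v_1$, and that $\psi_j$ and $\dv\psi_j$ are smooth in $\eta$ with values in every $L^\infty_k$. The same then holds for $\phi_j=P_1\psi_j/(\ii\eta)$, and $\phi_j(0)=L^{-1}P_1v_1E_j$.

Fix $\varphi_1,\varphi_2,\varphi_3\in C_c^\infty(-r_0,r_0)$ with $\varphi_1=1$ near $0$ and $\varphi_{i+1}=1$ on $\operatorname{supp}\varphi_i$. The symbols above are used only on $\operatorname{supp}\varphi_3$, and we cut them off smoothly outside this set. Define
$$\Pi f=\big(\varphi_1(D_x)\la f,\psi_j^*(D_x)\ra\big)_j.$$

\begin{lem}\label{liou}
Let $r$ be a distributional solution of $\dt r=\cB r$ on $t<0$ with $\|r\|_k$ bounded. If $\Pi r=0$, then $r=0$.
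\end{lem}

\begin{proof}
By Duhamel's formula from $t=-\infty$ for $\dt+v_1\dx+\nu$ and by \eqref{Kest}, $\|r\|_{k'}$ is bounded for every $k'$.

Take $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ and $h\in C_c^\infty(\R^3)$, and let $\Psi(t)=e^{t\cB^*}(\phi h)$. By \eqref{Kest} and Schur's test, $\la v\ra K$ is bounded on $L^2_v$. Duhamel's formula therefore gives $\|\la v\ra\hat\Psi(t)\|_{L^2_{\eta,v}}\ls1$, and then $\|\partial_\eta\hat\Psi(t)\|_{L^2_{\eta,v}}\ls1+t$. Since $\|\hat\Psi(t)\|_{L^2_{\eta,v}}$ decays exponentially,
$$\|\Psi(t)\|^2_{L^1_xL^2_v}\ls\|\hat\Psi(t)\|_{L^2_{\eta,v}}\|\partial_\eta\hat\Psi(t)\|_{L^2_{\eta,v}}\to0.$$
Hence $\int\la r(t_0),\phi h\ra dx=\int\la r(t_0-t),\Psi(t)\ra dx$ vanishes. So the Fourier transform of $r$ is supported at $\eta=0$, and $r$, being bounded, does not depend on $x$. Now $\Pi r=0$ means $P_0r=0$, and the equation reads $\dt r=Lr$. The spectral gap forces $r=0$.
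\end{proof}

\section{Green's function}\label{sect3}

Call a weight $\omega(t,x)>0$ \emph{admissible} if $\omega(s,y)\le C\omega(t,x)(1+|t-s|+|x-y|)^{N}$ for some $C$ and $N$. The weights $\tau,\varrho,d_b,d$ are admissible, and so are sums, products and real powers of admissible weights. On a time interval $[0,T]$ we write $[f]_{\omega,k}=\sup\|f\|_k/\omega$, omitting $k$ for functions of $(t,x)$ only. We write $f=O_k(A\omega)$ if $[f]_{\omega,k}\ls A$.

Let $\sigma(D_x)$ be a multiplier whose kernel has finite absolute moments of all orders. Examples are $\Lambda$, $\dx\Lambda$ and all multipliers with $\sigma\in C_c^\infty$. For $i\ge0$ and admissible $\omega$, Taylor's formula gives
\begin{equation}\label{taylor}
\dx^iw=O(\omega)\quad\Longrightarrow\quad\sigma(D_x)w=\sum_{l<i}\frac{\sigma^{(l)}(0)}{l!}D_x^lw+O(\omega).
\end{equation}
We often use this without comment.

\subsection{Fluid part}

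Fix $j$ and write $\beta=\beta_j$. Put
$$D_b=\dt+b\dx,\qquad g_b=\tau^{1/2}d_b^{-2},\qquad g=\sum_bg_b,\qquad \sfh_j=\tau^{-1/2}h_j(z_j).$$
For frequencies in $\operatorname{supp}\varphi_3$, the operator $\dt-\lambda_j(D_x)$ equals
$$\cL_j=D_\beta-a_j\dx^2-\rho_j(D_x)\dx^3$$
with some $\rho_j\in C_c^\infty$. Let $G_j(t)=\varphi_3(D_x)e^{t\lambda_j(D_x)}$, and denote its kernel by $G_j(t,x)$. Rescaling $\eta$ by $\sqrt\tau$ and integrating by parts, we get
\begin{equation}\label{kernel}
|\dx^iG_j|\ls\tau^{-i/2}\la z_j\ra^{-1}g_\beta,\qquad |\dx^i(G_j-\sfh_j)|\ls\tau^{-1-i/2}.
\end{equation}
The first bound also holds for $\rho_j(D_x)G_j$. Duhamel's formula takes the form
\begin{equation}\label{duh}
\varphi_3(D_x)V(t)=G_j(t-t_1)V(t_1)+\int_{t_1}^tG_j(t-s)\cL_jV(s)\,ds.
\end{equation}
Set
$$\cT_jR=\int_0^t\dx G_j(t-s)R(s)\,ds,\qquad \cJ^i[R]=\int_0^t(1+t-s)^{-i/2}g_\beta(t-s)*R(s)\,ds.$$
Let $\one=1_{\{|x|\le6t\}}$ and $I_\alpha(t)=\int_0^t(1+s)^{-\alpha}ds$. On the set $\Omega_b=\{|x-bt|\ge\tau/8\}$ we have $d_b\sim\varrho$.

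\begin{lem}\label{conv}
For $i,\alpha\ge0$ and $b\ne\beta$,
\begin{align}
\cJ^i[\tau^{-\alpha}g_\beta]&\ls\big(\tau^{-i/2}I_\alpha(t)+\tau^{-\alpha}I_{i/2}(t)\big)g_\beta,\label{own}\\
\cJ^i[\tau^{-\alpha}g_b]&\ls\tau^{-i/2}\big(I_\alpha(t)g_\beta+d_\beta^{-\alpha}\one\big)+\tau^{-\alpha}\big(I_{i/2}(t\wedge d_b)g_b+d_b^{-i/2}\one\big).\label{cross}
\end{align}
Moreover,
\begin{align}
&\cJ^1[\tau^{-1/2}d_\beta^{-p}]\ls d_\beta^{-p},&&0<p<2,\label{J1}\\
&\cJ^1[\tau^{1-p}d^{-2}]\ls d^{-p},&&1\le p\le2,\label{J2}\\
&\cJ^2[\tau^{-\alpha}g]\ls\tau^{-\alpha}\big(g\log(2+t)+d^{-1}\one\big)\ls d^{-1-\alpha},&&0<\alpha\le1,\label{J3}\\
&\cJ^1[\tau^{-\alpha}g]\ls\varrho^{-\alpha-1/4}\quad\text{on }\Omega_\beta,&&0\le\alpha\le\tfrac54,\label{J4}\\
&\cJ^1[\tau^{-5/4}g]\ls\tau^{-1},\qquad \cJ^3[\tau^{-1}d^{-2}]\ls\tau^{-3/2}d^{-1}.\label{J5}
\end{align}
\end{lem}

\begin{proof}
The $g_b$ are multiples of translated Poisson kernels, so
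$$g_\beta(t-s)*g_b(s)\ls U(s):=\tau^{1/2}\big(\tau+|x-\beta(t-s)-bs|^2\big)^{-1}.$$
Split the time integral at $t/2$. For $b=\beta$ we have $U=g_\beta(t,x)$, and \eqref{own} follows.

For $b\ne\beta$ we have $\int_\R U\,ds\ls1$, and $U(s)\ls g_\beta(t,x)$ for $s\le d_\beta/8$. The range $d_\beta/8\le s\le t/2$ is empty unless $|x|\le6t$, and on it $(1+s)^{-\alpha}\ls d_\beta^{-\alpha}$. This gives the first half of \eqref{cross}. The same argument in the variable $t-s$ gives the second half.

The bounds \eqref{J2}--\eqref{J5} follow by substitution in \eqref{own}--\eqref{cross}. One uses $d^{-2}\sim\tau^{-1/2}g$, together with $\sqrt\tau\le d_b\ls\tau$ for $|x|\le6t$ and $d_b\sim\varrho$ for $|x|>6t$. For \eqref{J2} one also uses $I_{p-1/2}(t)\ls\tau^{1-p/2}$.

To prove \eqref{J1}, let $D=d_\beta(t,x)$ and note that $D\le d_\beta(s,y)+d_\beta(t-s,x-y)$. The region $d_\beta(s,y)\ge D/2$ contributes at most $CD^{-p}\int_0^t(t-s)^{-1/2}s^{-1/2}ds\ls D^{-p}$. In the remaining region the kernel $d_\beta(t-s,x-y)^{-2}$ is at most $4D^{-2}$, and the source has space-time integral $O(D^{2-p})$.
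\end{proof}

We measure errors on $[0,T]$ in a norm $\cY^p=\cY^p_j$, $1<p\le2$. For $p<2$ let $\|w\|_{\cY^p}=\sup d^p|w|$. For $p=2$ let $\|w\|_{\cY^2}$ be the infimum of those $A$ for which
\begin{equation}\label{Ydef}
w=\kappa(t)\dx\sfh_j+\tilde w,\qquad \kappa(0)=0,\quad|\kappa'|\le A\tau^{-1},\quad|\tilde w|\le A\omega_*,
\end{equation}
where $\kappa$ is Lipschitz and $\omega_*=\min\{\tau^{-1},d^{-2}\log(2+t)\}$. Note that $d^{-2}\ls\omega_*$, and that \eqref{Ydef} implies $|w|\ls Ad^{-2}\log(2+t)$.

\begin{lem}\label{negl}
Let $1<p\le2$ and $b\ne\beta$.

(1) If $|R|\le\tau^{-1/2}d_\beta^{-p}+\tau^{1-p}d^{-2}$, then $\|\cT_jR\|_{\cY^p}\ls1$.

(2) If $|P|\le\tau^{1-p}g_b$ and $D_bP=\sum_{i=0}^2\dx^iR_i$ with $|R_i|\le\tau^{-p+i/2}g_b$, then $\|\cT_jP\|_{\cY^p}\ls1$.

(3) If $|w_0(x)|\le\la x\ra^{-p}$ and $\int w_0=0$, then $\|G_j(t)w_0\|_{\cY^p}\ls1$.
\end{lem}

\begin{proof}
We start with an observation for $p=2$. Let $|R|\le\tau^{-1}g_{b'}$. Put $t_1=t/2$ if $b'=\beta$, and $t_1=\sqrt\tau-1$ otherwise. We claim that $w=\int_0^{t_1}\dx G_j(t-s)R(s)ds$ satisfies \eqref{Ydef} with $A\ls1$ and
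\begin{equation}\label{kap}
\kappa(t)=\int_0^{t_1}\int_\R R\,dy\,ds.
\end{equation}
Clearly $|\kappa'|\ls\tau^{-1}$. For $s\le t_1$ we have $g_\beta(t-s)*g_{b'}(s)\ls g_\beta(t)$, so $w$ and $\kappa\dx\sfh_j$ are both $O(d_\beta^{-2}\log(2+t))$. By \eqref{kernel},
$$|\dx G_j(t-s,x-y)-\dx\sfh_j(t,x)|\ls\tau^{-1}\min\{1,\tau^{-1/2}d_\beta(s,y)\}\le\tau^{-5/4}d_\beta(s,y)^{1/2}.$$
The integral $\int g_{b'}d_\beta^{1/2}dy$ is $O((1+s)^{1/4})$ if $b'=\beta$ and $O((1+s)^{1/2})$ otherwise. In both cases $w-\kappa\dx\sfh_j=O(\tau^{-1})$, which proves the claim.

(1) By \eqref{J1} and \eqref{J2}, only the case $p=2$, $|R|\le\tau^{-1}g_\beta$ remains. The times $s\le t/2$ are covered by the observation, and the times $s\ge t/2$ contribute $O(d_\beta^{-2})$.

(2) Since $D_\beta=D_b-(b-\beta)\dx$, formula \eqref{duh} gives
\begin{align}
(b-\beta)\int_{t_1}^t\dx G_j(t-s)P(s)\,ds={}&-\varphi_3(D_x)P(t)+G_j(t-t_1)P(t_1)\notag\\
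&+\int_{t_1}^tG_j(t-s)\big(D_b-a_j\dx^2-\rho_j(D_x)\dx^3\big)P(s)\,ds.\label{ibp}
\end{align}
Take $t_1=\sqrt\tau-1$. If $p<2$, the part $s\le t_1$ of $\cT_jP$ is $O(I_{p-1}(t_1)d_\beta^{-2})=O(d_\beta^{-p})$. If $p=2$, it is covered by the observation.

The first two terms on the right of \eqref{ibp} are $O(d_b^{-p})$ and $O(\tau^{(1-p)/2}g_\beta)=O(d_\beta^{-p})$. In the integral we move all $x$-derivatives to the kernel. Then \eqref{J2} handles $R_1$, and \eqref{J3} handles $R_2$ and $P$. For $R_0$, the proof of \eqref{cross} restricted to $s\ge t_1$ gives the bound
\begin{equation}\label{R0}
\tau^{(1-p)/2}g_\beta+d_\beta^{-p}+\tau^{-p}\big((t\wedge d_b)g_b+\one\big)\ls d_\beta^{-p}.
\end{equation}

(3) Write $G_j(t)w_0=\int(G_j(t,x-y)-G_j(t,x))w_0(y)dy$ and split at $|y|=d_\beta/2$. By \eqref{kernel} this is bounded by a multiple of
$$\tau^{1/2}d_\beta^{-3}I_{p-1}(d_\beta)+d_\beta^{-p}.$$
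That is $O(d_\beta^{-p})$ for $p<2$ and $O(d_\beta^{-2}\log(2+t))$ for $p=2$. When $p=2$, splitting instead at $|y|=\sqrt\tau-1$ and expanding to second order gives
$$G_j(t)w_0=\kappa\dx\sfh_j+O(\tau^{-1}),\qquad\kappa=-\int_{|y|\le\sqrt\tau-1}yw_0\,dy,\qquad|\kappa'|\ls\tau^{-1}.\qedhere$$
\end{proof}

\begin{lem}\label{nonres}
Let $b\ne\beta$ and $|P|+\tau^{1/2}|\dx P|+\tau|\dx^2P|+\tau|D_bP|\le d_b^{-2}$. Then
$$\cT_jP=-\frac P{b-\beta}+O(d_\beta^{-3/2}),\qquad \dx\cT_jP=O(d^{-2}).$$
If the hypothesis holds with $d_b^{-2}\log(2+t)$ on the right, then $\dx\cT_jP=O(\omega_*)$.
\end{lem}

\begin{proof}
The whole source in the last integral of \eqref{ibp} is now $O(\tau^{-3/2}g_b)$, and so is $(\varphi_3(D_x)-1)P$. The first claim follows from the preceding proof with $p=3/2$, using only \eqref{R0} for that integral. For the other two claims, differentiate \eqref{ibp} with $t_1=0$, and apply \eqref{J2} with $p=2$ and the first bound in \eqref{J5}.
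\end{proof}

\subsection{Kinetic part}

Let $\cE(t,x)$ be a field with $|\cE|+|\dx\cE|\le1$, and put $\cD=\dt+v_1\dx+\cE\dv+\nu$. Let $(X(s),V(s))$ be the characteristic through $(t,x,v)$, and let $\mathcal I(s)=\int_s^t\nu(V)$. Since $\nu\sim\la v\ra$,
\begin{equation}\label{char}
t-s+|x-X(s)|\ls\mathcal I(s),\qquad\la v\ra\ls\la V(s)\ra(1+\mathcal I(s)).
\end{equation}
Also $\int^t\nu(V)e^{-\mathcal I}(1+\mathcal I)^Nds\le C_N$. Hence, for admissible $\omega$ and $k\geq0$, the solution of $\cD r=S+S'$ on $[0,T]$ satisfies
\begin{equation}\label{transp}
[r]_{\omega,k}\ls[r(0)]_{\omega,k}+[S]_{\omega,k-1}+T[S']_{\omega,k}.
\end{equation}
The next lemma is the corresponding estimate for the full linearized operator. No derivative of $r$ enters.

\begin{lem}\label{slave}
Let $\omega$ be admissible with exponent $N$. There is $\eps_1=\eps_1(N,k)>0$ such that if $|\cE|+|\dx\cE|\le\eps_1$, then every solution of
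$$\dt r+\cE\dv r=\cB r+S\qquad\text{on }[0,T]$$
with $\|r\|_k$ bounded satisfies, uniformly in $T$,
$$[r]_{\omega,k}\ls[r(0)]_{\omega,k}+[S]_{\omega,k-1}+[\Pi r]_\omega.$$
\end{lem}

\begin{proof}
It suffices to find one $R\geq1$ for which the estimate holds with the weights $(1+(|t-t_0|+|x-x_0|)/R)^N$, uniformly in $(t_0,x_0)$. Evaluation at $(t_0,x_0)$ then gives the general case. For these weights the left side is finite.

Suppose that no such $R$ and $\eps_1$ exist. Take counterexamples $r_i$ with $R_i\to\infty$ and $\sup(|\cE_i|+|\dx\cE_i|)\to0$, for which the ratio of the right side to the left side tends to $0$. Translate a point where half of the supremum is attained to $(0,0)$, and normalize. Then $\|r_i(0,0)\|_k\ge1/2$, and on an interval $[-t_i,0]$ we have
$$\|r_i(t,x)\|_k\le\bar\omega_i:=\big(1+(|t|+|x|)/R_i\big)^N.$$
The initial value, $S_i$ and $\Pi r_i$ are $o(1)\bar\omega_i$ in their respective norms. Extend $r_i$ and $\cE_i$ by zero to $t<-t_i$. Every local weak-$*$ limit of $r_i$ is bounded and satisfies the hypotheses of Lemma \ref{liou}, because $\dv(\cE_ir_i)\to0$ in distributions. Hence $r_i\rightharpoonup0$.

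Let $\tilde Kr=Kr-\chi_1\dx\Lambda\la r,\chi_0\ra$. By \eqref{transp},
\begin{equation}\label{mild}
r_i(t,x,v)=\int_{-\infty}^te^{-\mathcal I(s)}(\tilde Kr_i)(s,X(s),V(s))\,ds+o(1)\bar\omega_i\la v\ra^{-k}.
\end{equation}
We claim that $\la r_i(t,x),h\ra\to0$ for $h\in C_c(\R^3)$. Up to an error that is small with $\delta$, uniformly in $i$, we may restrict \eqref{mild} to $\delta\le t-s\le1/\delta$. There $V(s)\to v$ uniformly, and $X(s)-x+(t-s)v_1\to0$ in the Lipschitz norm with respect to $v_1$. The functions $\tilde Kr_i$ are locally equicontinuous in $v$. The substitution $y=X(s)$ in place of $v_1$ therefore turns the integral against $h$ into
$$\int\frac{h(\tilde v)e^{-\nu(\tilde v)(t-s)}}{t-s}(\tilde Kr_i)(s,y,\tilde v)\,dy\,dv_2\,dv_3\,ds+o(1),\qquad\tilde v=\Big(\frac{x-y}{t-s},v_2,v_3\Big).$$
This is the pairing of $r_i$ with a fixed function that is integrable against $(1+|s|+|y|)^N$. It tends to zero, which proves the claim. The same argument applies along any convergent sequence of points $(t,x)$, so the convergence is locally uniform.

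By \eqref{Kest} and continuity in $v$, the functions $\la v\ra^k\mathsf k(v,\cdot)\la\cdot\ra^{-k}$, $v\in\R^3$, form a relatively compact subset of $L^1$. Together with the claim and dominated convergence, this gives $\|\tilde Kr_i\|_k\to0$ locally uniformly. By \eqref{char}, the part $\mathcal I\le A$ of \eqref{mild} at $(0,0)$ involves only a compact set of points $(s,X(s))$, uniformly in $v$. The rest is small in $L^\infty_k$ for large $A$. Thus $\|r_i(0,0)\|_k\to0$, a contradiction.
\end{proof}

\section{The nonlinear system}\label{sect4}

From now on
$$p_0=2\gamma\in(1,2],\qquad p_1=\min\{p_0,\tfrac32\},\qquad \sfb=\tau^{\gamma-1/2}d^{-2\gamma},\qquad\omega_i=\tau^{-(i-1)/2}d^{-1}.$$
The right sides of \eqref{main1} and \eqref{main2} are comparable to $\eps\sfb$ and $\eps\tau^{-1/2}\sfb$. We have
\begin{equation}\label{bcomp}
g+d^{-p_0}+d^{-p_1}\one\ls\sfb,\qquad d^{-2}\le\tau^{-1/2}\sfb\le\min\{\omega_2,d^{-p_0}\}.
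\end{equation}

\subsection{Existence and a first estimate}

For $n$ small in $L^\infty$, equation \eqref{eqP} is solved by contraction. Since $n_t=-\dx m_1$, the function $\Lambda n$, and with it $\Phi$, is Lipschitz in $t$ with values in $W^{1,\infty}$. Moreover
\begin{equation}\label{Phit}
\Phi_t=\Lambda\big((1-e^{-\Phi})\Phi_t\big)+\dx\Lambda m_1.
\end{equation}
The operator $\sum_{i\ge0}2^{-i}\Lambda^{i+1}=(\frac12-\dx^2)^{-1}$ has an exponentially decaying kernel. So iteration of \eqref{eqP} and \eqref{Phit} gives, for admissible $\omega$,
\begin{equation}\label{pois}
|\Phi|+|\Phi_x|+|\Phi_{xx}|+|\Phi_t|+|\Phi_{xt}|\ls[f]_{\omega,k}\,\omega.
\end{equation}

\begin{lem}\label{local}
There are $T_0,C_0>0$ such that, if $\sup_x\|f_0\|_k\le\delta$ and $\delta$ is small, then \eqref{eqf}--\eqref{eqP} has a solution on $[0,T_0]$ with $\|f\|_k\le C_0\delta$.
\end{lem}

\begin{proof}
The fields with $|\cE|,|\dx\cE|,|\dt\cE|\le A\delta$ form a convex set, which is compact for locally uniform convergence. Replace $\Phi_x$ by $\cE$ in \eqref{eqf}. If $T_0$ and $\delta$ are small depending on $A$, then by \eqref{transp} the Picard iterates converge, uniformly in $\cE$. The limit satisfies $\|f\|_k\le C_0\delta$ with $C_0$ independent of $A$, and $n_t=-\dx m_1$. By \eqref{pois}, the map $\cE\mapsto\Phi_x$ preserves the set when $A$ is large.

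The characteristic flows preserve measure and depend continuously on $\cE$. Also $K$ and $\Gamma$ are continuous under bounded almost everywhere convergence. So each iterate, and hence $f$, depends continuously on $\cE$ in $L^1_{\rm loc}$. By compactness $\cE\mapsto\Phi_x$ is continuous, and Schauder's theorem gives a fixed point.
\end{proof}

Let $f$ be a small solution and $H=\Gamma(f,f)+\Phi_x(\frac12v_1-\dv)f$. Then $P_0H=\Phi_x(n\chi_1+\sqrt{2/3}\,m_1\chi_4)$. From \eqref{eqP} and \eqref{Phit},
$$n\Phi_x=\dx\big(\tfrac12\Phi_x^2-Y(\Phi)\big),\qquad m_1\Phi_x=\dx\big(\Phi(m_1+\Phi_{xt})\big)-\dt e_\Phi.$$
So the function $\tilde f$ in \eqref{mass} satisfies $\dt\tilde f=\cB\tilde f+P_1H+\dx J$, where
$$J=\big(\tfrac12\Phi_x^2+(\Lambda-1)Y(\Phi)\big)\chi_1+\sqrt{\tfrac23}\big(\Phi(m_1+\Phi_{xt})+v_1e_\Phi\big)\chi_4.$$
Define the fluid amplitudes and their nonlinear fluxes by
\begin{equation}\label{udef}
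u_j=\varphi_2(D_x)\la\tilde f,\psi_j^*(D_x)\ra,\qquad \mathcal N_j=-\varphi_2(D_x)\big(\la H,\phi_j(D_x)\ra+\la J,\psi_j^*(D_x)\ra\big).
\end{equation}
The $v_1$-derivative in $H$ is moved onto $\phi_j$. Nothing below requires $u_j$ to be real. By Lemma \ref{spec},
\begin{equation}\label{equ}
\cL_ju_j=-\dx\mathcal N_j,\qquad u_j=G_j(t)u_j(0)-\cT_j\mathcal N_j,\qquad\int_\R u_j(0)\,dx=\sfm_j.
\end{equation}
Under \eqref{data} we have $u_j(0)=O(\eps\la x\ra^{-p_0})$, so \eqref{kernel} gives
\begin{equation}\label{lin}
|\dx^iG_j(t)u_j(0)|\ls\eps\tau^{-i/2}\big(g_{\beta_j}+d_{\beta_j}^{-p_0}\big).
\end{equation}

Put $f^\flat=\sum_j\psi_j(D_x)u_j$ and $r=f-f^\flat$. Then $\dt r+\Phi_x\dv r=\cB r+S$ and $\Pi r=-\sqrt{2/3}\,\Pi(e_\Phi\chi_4)$, where
$$S=\Gamma(f,f)+\tfrac12v_1\Phi_xf-\Phi_x\dv f^\flat+\chi_1\dx\Lambda Y(\Phi)+\sum_j\psi_j(D_x)\dx\mathcal N_j.$$
All these terms are at least quadratic. By \eqref{pois}, for admissible $\omega$ and $\omega'$,
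\begin{equation}\label{bil}
[S]_{\omega\omega',k-1}+[\Pi r]_{\omega\omega'}+[\mathcal N]_{\omega\omega'}\ls[f]_{\omega,k}[f]_{\omega',k}.
\end{equation}
Finally, let $f^{(1)}=\sum_ju_jE_j$. Let $u^b$ be the vector obtained from $u$ by setting the components with $\beta_j\ne b$ equal to zero.

\begin{lem}\label{first}
Assume \eqref{data}. Every small solution on $[0,T]$ satisfies
\begin{gather}
\dx^iu=O(\eps\omega_{i+1})\quad(0\le i\le3),\qquad f=O_k(\eps\omega_1),\qquad r=O_k(\eps\tau^{-1/2}\sfb),\label{crude}\\
|\mathcal N-Q(u)-\mathcal C(u)|+|\dx(\mathcal N-Q(u))|+|\dx^2\mathcal N|\ls\eps^2\tau^{-1}d^{-2}.\label{flux}
\end{gather}
Here $\mathcal C(u)$ is a fixed linear combination of monomials $u_ju_lu_{l'}$ and $u_j\dx u_l$, and $Q$ is a fixed vector of quadratic forms with
\begin{equation}\label{Qb}
Q_j(u^b)=\sum_{l:\,\beta_l=b}c_{jl}u_l^2.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{transp} and \eqref{pois} on successive short intervals with the weight $\omega_1+\delta$, and let $\delta\to0$. This shows that $[f]_{\omega_1,k}<\infty$. By \eqref{equ}, the quantity
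$$X=\eps+\sum_{i=0}^3[\dx^iu]_{\omega_{i+1}}$$
is then finite and continuous in $T$, and it is $O(\eps)$ at $T=0$. It suffices to prove the estimates with $X$ in place of $\eps$, together with $X\ls\eps+X^2$, under the assumption $X\le1$.

\emph{Step 1: first-order expansion.} Lemma \ref{slave} and \eqref{bil} give $[f]_{\omega_1,k}\ls X+\delta_1[f]_{\omega_1,k}$. So $f=O_k(X\omega_1)$. A second application, with the weight $\tau^{-1/2}\sfb\ge\omega_1^2$, gives $r=O_k(X\tau^{-1/2}\sfb)$. Hence $f=f^{(1)}+O_k(X\omega_2)$. With $n^{(1)}=\la f^{(1)},\chi_0\ra$, equations \eqref{eqP} and \eqref{Phit} yield
$$|\Phi+n^{(1)}|+|\Phi_x|+|\Phi_t|+|\Phi_{xt}|\ls X\omega_2.$$
Thus the multipliers in \eqref{udef} act on quadratic forms in $u$, up to errors $O(X^2\omega_1\omega_2)$. Therefore $\dx\mathcal N=O(X^2\omega_1\omega_2)$ and $\dt u=O(X\omega_2)$.

\emph{Step 2: second-order expansion.} Put
$$f^{(2)}=\tfrac12P_1\big((f^{(1)})^2/\sqrt M\big)-\tfrac1{\sqrt6}(n^{(1)})^2\chi_4.$$
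By \eqref{maxw}, $r-f^{(2)}$ solves the equation of Lemma \ref{slave} with the source
$$S-\Gamma(f^{(1)},f^{(1)})-(\dt+v_1\dx+\Phi_x\dv)f^{(2)}=O_{k-1}(X^2\omega_1\omega_2).$$
Also $\Pi(r-f^{(2)})=O(X^2\omega_1\omega_2)$. Indeed, $e_\Phi-\frac12(n^{(1)})^2$ has this size, and the symbol of $\Pi P_1$ vanishes at $\eta=0$. Since $\omega_1\omega_2\le\omega_3$, we obtain
$$f=f^{(1)}+f^{(2)}+\sum_j\psi_j'(0)D_xu_j+O_k(X\omega_3).$$
Inserting this in \eqref{eqP} and \eqref{Phit} gives
\begin{gather*}
\Phi=-n^{(1)}+\tfrac12(n^{(1)})^2-\sum_j\la\psi_j'(0),\chi_0\ra D_xu_j+O(X\omega_3),\qquad|\Phi_x+\dx n^{(1)}|+|\Phi_{xt}|\ls X\omega_3,\\
(\Lambda-1)Y(\Phi)=\dx\Lambda\big((1-e^{-\Phi})\Phi_x\big)=O(X^2\tau^{-1}d^{-2}).
\end{gather*}

\emph{Step 3: the flux.} Insert these expansions in \eqref{udef} and use \eqref{taylor}. As $\omega_1\omega_3=\omega_2^2=\tau^{-1}d^{-2}$, this gives the first bound in \eqref{flux}. The other two follow from it and from $\mathcal N=\varphi_3(D_x)\mathcal N$.

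Let $n,m,q$ denote for the moment the moments of $f^{(1)}$. By \eqref{maxw}, the quadratic part is
\begin{align*}
Q_j(u)&=\tfrac12\big\la P_1\big((f^{(1)})^2/\sqrt M\big),v_1E_j\big\ra+\sqrt{\tfrac23}\big\la(nm_1-\tfrac12v_1n^2)\chi_4,E_j^*\big\ra\\
&=\Big\la\sum_{i=1}^3m_1m_i\chi_i-\tfrac13(n^2+|m|^2)\chi_1+m_1\Big(\tfrac53q+\sqrt{\tfrac23}\,n\Big)\chi_4,\ E_j\Big\ra.
\end{align*}
For $f^{(1)}=E_{\pm1}$, the first entry of the last pairing is $\frac{13}{48}\chi_1\pm\frac23\chi_4$. For $f^{(1)}=u_0E_0+u_2E_2+u_3E_3$, it is $-\frac13(\frac18u_0^2+u_2^2+u_3^2)\chi_1$. This proves \eqref{Qb} with the constants \eqref{cjl}.

\emph{Step 4: closing the estimate.} By \eqref{lin}, the linear term in $\dx^iu_j$ is $O(\eps\omega_{i+1})$. In $\dx^i\cT_j\mathcal N_j$ we put the $i$ derivatives on the kernel for $s\le t/2$, and on the flux for $s\ge t/2$. For $i\le2$ we have $\dx^i\mathcal N=O(X^2\tau^{-i/2}d^{-2})$, so \eqref{J2} gives the bound
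$$X^2\tau^{-i/2}\cJ^1[d^{-2}]\ls X^2\omega_{i+1}.$$
For $i=3$ this argument applies to $s\le t/2$, and also to the term $Q(u)$ for $s\ge t/2$. What remains is
$$\int_{t/2}^t\dx^3G_j(t-s)\,\dx(\mathcal N_j-Q_j(u))\,ds,$$
which is $O(X^2\omega_4)$ by \eqref{J5}. Hence $X\ls\eps+X^2$.
\end{proof}

Lemma \ref{first} gives $\|f\|_k\le C\eps$ uniformly in $T$. Lemma \ref{local} can therefore be iterated, and a global small solution exists.

\subsection{The pointwise estimate}

Let $\zeta$ be a smooth cutoff, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. Put
$$\zeta_b=\zeta\Big(\frac{x-bt}\tau\Big),\qquad\Sigma_b=\{|x-bt|\le\tau/2\}.$$
On $\Sigma_b$ we have $d\sim d_b$. For $t\ge1$ and $b'\ne b$, the set $\Sigma_b$ does not meet $\operatorname{supp}\zeta_{b'}$, and so it lies in $\Omega_{b'}$.

Define a vector $U^b$ by $U^b_j=Q_j(u^b)/(b-\beta_j)$ for $\beta_j\ne b$ and $U^b_j=0$ otherwise. With $Q(\cdot,\cdot)$ the symmetric bilinear form of $Q$, set
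$$\tilde u=u-\sum_b\zeta_bU^b,\qquad P^b=\zeta_b\big(Q(u^b)+2Q(u^b,U^b)+\mathcal C(u^b)\big),\qquad R=\mathcal N-\sum_bP^b.$$
By \eqref{equ} and Lemma \ref{first}, $D_bu^b=O(\eps\omega_3)$ and $D_b\dx u^b=O(\eps\omega_4)$. Hence $P^b$ and $\zeta_bQ(u^b)$ satisfy the bound in the hypothesis of Lemma \ref{nonres}, up to a factor $C\eps^2$. Their difference $\tilde P^b$ satisfies
\begin{equation}\label{cubic}
|\tilde P^b|+\tau|D_b\tilde P^b|\ls\eps^2\tau^{-1}g_b.
\end{equation}

\begin{lem}\label{off}
We have $|\tilde u_j|\ls\eps\varrho^{-p_1}$ on $\Omega_{\beta_j}$, and $|\dx\tilde u_j|\ls\eps\tau^{-p_1}$ on $\Sigma_b$ for $b\ne\beta_j$. Moreover,
\begin{equation}\label{Rest}
|R|\ls\eps\tau^{-1}d^{-2}+\eps(|u|+|\dx u|)\varrho^{-p_1}\ls\eps\tau^{1-p_1}d^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $|\tilde u_j|\ls\eps\varrho^{-p}$ on $\Omega_{\beta_j}$ for all $j$, with some $p\in[\frac12,p_1]$. By \eqref{crude} this holds for $p=\frac12$. Since $\dx^2\tilde u=O(\eps\tau^{-3/2})$, interpolation on unit intervals gives $|\dx\tilde u_j|\ls\eps\tau^{-p}$ on $\Sigma_b$ for $b\ne\beta_j$. We claim that
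\begin{equation}\label{Rp}
|R|\ls\eps\tau^{-1}d^{-2}+\eps(|u|+|\dx u|)\varrho^{-p}.
\end{equation}
This is clear for $t\le1$. If $t\geq1$ and $|x-bt|\le\tau/8$, then $u-u^b-U^b$ and its $x$-derivative are $O(\eps\varrho^{-p})$, and \eqref{Rp} follows from \eqref{flux}. Outside these three sectors we have $u=O(\eps\varrho^{-p})$, and every monomial of $Q$, $\mathcal C$ and $P^b$ has an undifferentiated factor. This proves \eqref{Rp}.

Distinguishing the cases $d\ge\varrho^{5/8}$ and $d<\varrho^{5/8}$, we find
$$d^{-1}\varrho^{-p}\ls\varrho^{-p-5/8}+\tau^{1/8-p}g.$$
With $p'=\min\{p+\frac18,p_1\}$ it follows that
$$|R|\ls\eps\tau^{-1/2}d_{\beta_j}^{-p'}+\eps\tau^{1/4-p'}g.$$
By \eqref{J1} and \eqref{J4}, $\cT_jR_j=O(\eps\varrho^{-p'})$ on $\Omega_{\beta_j}$.

The other terms of \eqref{equ} are estimated on $\Omega_{\beta_j}$ as follows. The linear term is $O(\eps\varrho^{-p_1})$ by \eqref{lin}. By \eqref{own}, $\cT_jP^{\beta_j}_j=O(\eps g_{\beta_j})=O(\eps\varrho^{-3/2})$. For $b\ne\beta_j$, Lemma \ref{nonres} and \eqref{cubic} give $\cT_jP^b_j=-\zeta_bU^b_j+O(\eps\varrho^{-3/2})$. So the hypothesis holds with $p'$ in place of $p$. After at most eight steps we reach $p_1$.
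\end{proof}

Let $y_j=u_j-\theta_j$. We claim that, whenever $1<p\le p_0$ and $R=O(\eps\tau^{1-p}d^{-2})$,
\begin{equation}\label{star}
\Big\|y_j+c_{jj}\cT_j\big[\zeta_{\beta_j}u_j^2-\theta_j^2\big]+\sum_{l:\,\beta_l\ne\beta_j}c_{jl}\cT_j\big[\zeta_{\beta_l}u_l^2\big]\Big\|_{\cY^p_j}\ls\eps.
\end{equation}
Indeed, \eqref{duh} gives
$$\varphi_3(D_x)\theta_j=G_j(t)\theta_j(0)-\cT_j\big[c_{jj}\theta_j^2+\rho_j(D_x)\dx^2\theta_j\big],$$
and $(\varphi_3(D_x)-1)\theta_j=O(\eps d^{-2})$. Subtract this from \eqref{equ}, noting that $Q_j(u^{\beta_j})=c_{jj}u_j^2$. Part (1) of Lemma \ref{negl} applies to $R$, $\tilde P^{\beta_j}$ and $\rho_j(D_x)\dx^2\theta_j$. Part (2) applies to $\tilde P^b$ for $b\ne\beta_j$, and part (3) applies to $y_j(0)$. This proves \eqref{star}.

\begin{proof}[Proof of Theorem \ref{th1}]
Take $p=p_1$ in \eqref{star}. By Lemma \ref{nonres} the sum over $l$ is $O(\eps d^{-3/2})$. Next,
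$$\zeta_{\beta_j}u_j^2-\theta_j^2=\zeta_{\beta_j}(u_j+\theta_j)y_j+(\zeta_{\beta_j}-1)\theta_j^2=O\Big(\eps\big(\eps+\|y_j\|_{\cY^{p_1}}\big)\tau^{-1/2}d_{\beta_j}^{-p_1}\Big).$$
The norm of $y_j$ is finite on bounded time intervals, by \eqref{equ} and $\mathcal N=O(d^{-2})$. So \eqref{J1} and absorption give
\begin{equation}\label{y32}
u_j=\theta_j+O(\eps d^{-p_1}).
\end{equation}
For $|x|>6t$, \eqref{own} and \eqref{cross} give $\cT_j\mathcal N_j=O(\eps g)$. Together with \eqref{lin} and \eqref{bcomp}, this shows that $u=O(\eps\sfb)$ everywhere.

We next estimate $\dx u$. We have $\dx\cT_jP^b_j=O(\eps d^{-2})$. For $b\ne\beta_j$ this is Lemma \ref{nonres}, and for $b=\beta_j$ it follows from \eqref{own} after splitting at $t/2$. By \eqref{Rest} and \eqref{J3} with $\alpha=p_1-\frac12>\frac12$,
$$|\dx\cT_jR_j|\ls\eps\big(d^{-2}+\tau^{-1/2}d^{-p_1}\one\big).$$
Hence $\dx u=O(\eps\tau^{-1/2}\sfb)$. With \eqref{crude}, \eqref{eqP} and \eqref{Phit} we obtain
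\begin{equation}\label{ff1}
\|f-f^{(1)}\|_k+|\Phi+n^{(1)}|+|\Phi_x|+|\Phi_t|\ls\eps\tau^{-1/2}\sfb.
\end{equation}
This proves \eqref{main1} and \eqref{main2}.

Now assume the hypothesis on the derivatives of $f_0$. On intervals of a fixed length, $f$ is the limit of the Picard iterates for \eqref{eqf} with its own field $\cE=\Phi_x$. The differentiated equations are
\begin{align*}
\cD f_x&=Kf_x+\Phi_{xx}(\chi_1+\tfrac12v_1f-\dv f)+\tfrac12v_1\Phi_xf_x+2\Gamma(f,f_x),\\
\cD\dv f&=-f_x-(\dv\nu)f+\dv\big(Kf+\Phi_x\chi_1+\tfrac12v_1\Phi_xf+\Gamma(f,f)\big).
\end{align*}
Applying \eqref{transp} to their analogues for the iterates shows that $\|f_x\|_k$ and $\|\dv f\|_{k-1}$ are bounded on bounded time intervals. These derivatives agree almost everywhere with the solutions of the above linear equations along characteristics. So \eqref{transp} and Lemma \ref{slave} apply to them, with essential suprema.

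Let $\omega=\sfb+\delta$ and $\omega'=\tau^{-1/2}\omega$. The second equation gives $[\dv f]_{\omega,k-1}\ls\eps+[f_x]_{\omega',k}$. The function $r_x$ solves the equation of Lemma \ref{slave} with the source
$$2\Gamma(f,f_x)+\tfrac12v_1\Phi_xf_x-\Phi_{xx}\dv f+O_{k-1}(\eps^2d^{-2}).$$
We also have $\Pi r_x=O(\eps^2d^{-2})$, $\Phi_{xx}=O(\eps\tau^{-1/2})$ and $\dx f^\flat=O_k(\eps\omega')$. Hence
$$[f_x]_{\omega',k}\ls\eps+\eps[f_x]_{\omega',k}+\eps[\dv f]_{\omega,k-1}.$$
We absorb the last two terms and let $\delta\to0$, which gives the derivative bounds.

Finally, let $(\bar f,\bar\Phi)$ be another small solution and $w=f-\bar f$. With the field $\bar\Phi_x$ in $\cD$,
$$\cD w=Kw+(\Phi_x-\bar\Phi_x)(\chi_1+\tfrac12v_1f-\dv f)+\tfrac12v_1\bar\Phi_xw+\Gamma(f+\bar f,w).$$
Since $|\Phi_x-\bar\Phi_x|\ls[w]_{1,k}$, \eqref{transp} gives $w=0$ on successive short intervals.
\end{proof}

\subsection{The diffusion wave expansion}

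Let $\vartheta_j=\tau^{-1/2}\Upsilon_j(z_j)$, so that $\theta_j=\sfm_j\vartheta_j$. Let $\bar\xi_j=\sum_i\tau^{-(1+\alpha_i)/2}\Xi^i_j(z_j)$ be the series without the cutoffs. We have $c_{jj}\Theta_j=-a_jZ_j'/Z_j$. Hence the quotient of a solution of $(D_{\beta_j}-a_j\dx^2)W=0$ by $Z_j(z_j)$ is annihilated by
$$\mathcal M_j=D_{\beta_j}-a_j\dx^2+2c_{jj}\theta_j\dx.$$
This applies to $\vartheta_j$ and to $\tau^{-\alpha_i/2}A^i_{jl}(z_j)$. Consequently $\dx\vartheta_j$ and each term of $\bar\xi_j$ solve
\begin{equation}\label{linB}
(D_{\beta_j}-a_j\dx^2)w+2c_{jj}\dx(\theta_jw)=0.
\end{equation}

Put $\cV_jw=w+2c_{jj}\cT_j[\theta_jw]$. Define $\cX^p_j$ in the same way as $\cY^p_j$, but with $\dx\vartheta_j$ in place of $\dx\sfh_j$ in \eqref{Ydef}. Since $\tau^{-p/2}g_\beta\le\tau^{-1/2}d_\beta^{-p}$, Lemma \ref{negl}(1) gives
\begin{equation}\label{small}
\|\cT_j[\theta_jw]\|_{\cY^p_j}\ls\eps\sup\tau^{p/2}|w|.
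\end{equation}

\begin{lem}\label{volt}
Let $1<p\le2$ and let $\eps$ be small. If $\|w\|_{\cX^p_j}<\infty$ on $[0,T]$, then $\|w\|_{\cX^p_j}\ls\|\cV_jw\|_{\cY^p_j}$.
\end{lem}

\begin{proof}
For $p<2$ this follows from \eqref{small}. Let $p=2$, $\kappa(0)=0$ and $|\kappa'|\le\tau^{-1}$. Since $\mathcal M_j\vartheta_j=0$, formula \eqref{duh} for $\kappa\vartheta_j$ gives
$$\cV_j(\kappa\dx\vartheta_j)=\cT_j\big[\kappa'\vartheta_j-\kappa\rho_j(D_x)\dx^3\vartheta_j\big]+O(d^{-2}).$$
The second source is $O(\tau^{-5/4}g_{\beta_j})$ and contributes $O(d^{-2})$ by \eqref{own}. By the proof of Lemma \ref{negl}(1), formula \eqref{kap} and $\int\vartheta_jdx=1$, the first source contributes $\kappa(t/2)\dx\sfh_j+O(\omega_*)$. As $\kappa(t)-\kappa(t/2)=O(1)$, we get
$$\cV_j(\kappa\dx\vartheta_j)=\kappa\dx\sfh_j+O(\omega_*).$$

Now let $W$ have a decomposition \eqref{Ydef} with constant $A$. Then $\tilde w=W-\cV_j(\kappa\dx\vartheta_j)$ is $O(A\omega_*)$. So $w_1=\kappa\dx\vartheta_j+\tilde w$ has $\cX^2_j$-norm $O(A)$, and $\|W-\cV_jw_1\|_{\cY^2_j}\ls\eps A$ by \eqref{small}. Iterating, we obtain a solution of $\cV_jw=W$ with norm $O(A)$. By Gronwall's inequality it is the only bounded solution on $[0,T]$.
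\end{proof}

\begin{lem}\label{prof}
We have $|\Xi^i_{jl}(z)|\le(C\eps)^{i+1}\la z\ra^{-1-\alpha_i}$. For $1<p\le2$,
$$\Big\|\cV_j\xi_j+\sum_{l:\,\beta_l\ne\beta_j}c_{jl}\cT_j\big[\theta_l^2+2\theta_l\bar\xi_l\big]\Big\|_{\cY^p_j}\ls\eps^2.$$
\end{lem}

\begin{proof}
Fix $i,j,l$, and write $\alpha=\alpha_i$, $\beta=\beta_j$, $b=\beta_l$, $\varsigma=\varsigma_{jl}$ and $\mu=\mu^i_{jl}$. The function $A^i_{jl}$ is smooth and decays rapidly as $\varsigma z\to-\infty$. As $\varsigma z\to+\infty$,
\begin{equation}\label{Aas}
A^i_{jl}(z)=|b-\beta|^{\alpha-1}|z|^{-\alpha}+O(|z|^{-\alpha-2}).
\end{equation}
These estimates may be differentiated, and their constants are $O((1-\alpha)^{-1})=O(2^i)$.

The integral in \eqref{Adef} equals $h_j(z)/(1-\alpha)$ plus a function that is bounded in $C^1$ uniformly in $i$. Since $\int\Theta_j(h_j/Z_j)'=0$, the first term does not contribute to the coefficients $\mu^{i+1}$. Therefore $\max|\mu^{i+1}|\le C\eps\max|\mu^i|$, and the first claim follows.

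The source $c_{jl}(\theta_l^2+2\theta_l\bar\xi_l)$ is the sum over $i\ge1$ of terms
$$P=\tau^{-\alpha-1/2}\phi(z_l),\qquad\int_\R\phi=\mu,$$
where $\phi$ is a Schwartz function. We show that $\|\cV_j\xi^i_{jl}+\cT_jP\|_{\cY^p_j}\le(C\eps)^{i+1}$. Only finitely many seminorms of $\phi$ enter, and every bound below carries this factor, which we omit.

Let $\mathsf H(z)$ be smooth, equal to $1$ for $\varsigma z\le-1$ and to $0$ for $\varsigma z\ge1$. Since $\phi+\varsigma\mu\mathsf H'$ has integral zero, there is a Schwartz function $\tilde\phi$ with $-(b-\beta)\tilde\phi'=\phi+\varsigma\mu\mathsf H'$. Put
$$\mathsf A=\tau^{-\alpha/2}A^i_{jl}(z_j),\qquad V=\mu\mathsf A\,\mathsf H(z_l)+\tau^{-\alpha}\tilde\phi(z_l).$$
By \eqref{Aas}, on $|z_l|\le1$ the function $\tilde{\mathsf A}=\mathsf A-\tau^{-\alpha}/|b-\beta|$ satisfies
$$|\tilde{\mathsf A}|+\tau|D_b\tilde{\mathsf A}|\ls\tau^{-\alpha-1/2}.$$
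We compute $\mathcal M_jV$ using $\mathcal M_j\mathsf A=0$ and $D_\beta=D_b-(b-\beta)\dx$. The leading terms add up to
$$\tau^{-\alpha-1/2}\big(-\varsigma\mu\mathsf H'-(b-\beta)\tilde\phi'\big)(z_l)=P.$$
Every other term decays rapidly in $z_l$ and is smaller by a factor $\tau^{-1/2}$, and applying $D_b$ to it gains a further factor $\tau^{-1}$. For the terms containing $\theta_j$ this holds because $\beta\ne b$. As $\alpha\ge\frac12$, we obtain
$$\mathcal M_jV=P+P',\qquad|P'|+\tau|D_bP'|\ls\tau^{-1}g_b.$$

Moreover, $V(0)$ is a Schwartz function, and
$$|\dx^3V|\ls\tau^{-1/2}d_\beta^{-2}+\tau^{-1}d^{-2},\qquad\dx V=-\xi^i_{jl}+O(d^{-2}).$$
By \eqref{duh},
$$\cV_j\dx V-\cT_jP=\cT_j\big[P'-\rho_j(D_x)\dx^3V\big]+O(d^{-2}).$$
Lemma \ref{negl} and \eqref{small} now give the required bound. Summation over $i$ and $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
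The bound on $\xi^i_{jl}$ is contained in Lemma \ref{prof}. By \eqref{ff1} and \eqref{bcomp}, it suffices to show that $w_j=y_j-\xi_j$ is $O(\eps\cR)$. If $p_0\le\frac32$, this follows from \eqref{y32}. So let $p=p_0\in(\frac32,2]$. Then $|u|\ls\eps(g+d^{-3/2})$, and the first bound in \eqref{Rest} gives $R=O(\eps\tau^{-1}d^{-2})$. Thus \eqref{star} holds for this $p$.

\emph{Step 1: derivatives of $y_l$.} Let $b=\beta_l$. By Lemma \ref{off}, on $\Sigma_b$ we have $u-u^b=O(\eps\tau^{-1})$ and $\dx(u-u^b)=O(\eps\tau^{-3/2})$. So \eqref{equ}, \eqref{crude} and \eqref{flux} give
\begin{equation}\label{eqy}
(D_b-a_l\dx^2)y_l+c_{ll}\dx\big((u_l+\theta_l)y_l\big)=O(\eps\tau^{-3/2}d^{-1})\qquad\text{on }\Sigma_b.
\end{equation}
Let $(t,x)\in\operatorname{supp}\zeta_b$ and $\tau\ge64$. The cylinder
$$\{(s,x'):\ 0\le t-s\le\tau/4,\ |x'-x+b(t-s)|\le\sqrt\tau\}$$
lies in $\Sigma_b$, and $d$ is comparable to a constant on it. After parabolic rescaling to unit size, \eqref{eqy} is a heat equation with bounded lower-order coefficients, by \eqref{crude}. The interior gradient estimate, \eqref{y32} and \eqref{eqy} yield
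\begin{equation}\label{dy}
|y_l|+\tau^{1/2}|\dx y_l|+\tau|(D_b-a_l\dx^2)y_l|\ls\eps d^{-3/2}\qquad\text{on }\operatorname{supp}\zeta_b.
\end{equation}
For $\tau\le64$ this follows from Lemma \ref{first}.

Consequently $P=\zeta_by_l^2$ satisfies $|P|+\tau|(D_b-a_l\dx^2)P|\ls\eps^2\tau^{-1}g_b$. By parts (1) and (2) of Lemma \ref{negl}, $\|\cT_j[\zeta_by_l^2]\|_{\cY^p_j}\ls\eps^2$ for every $j$.

\emph{Step 2: the equation for $w$.} Insert $u_l^2=\theta_l^2+2\theta_ly_l+y_l^2$ in \eqref{star}, and subtract the expression in Lemma \ref{prof}. Terms with a factor $(1-\zeta_{\beta_l})\theta_l$ are exponentially small in $\varrho$. By Step 1,
\begin{equation}\label{eqw}
\Big\|\cV_jw_j+2\sum_{l:\,\beta_l\ne\beta_j}c_{jl}\cT_j\big[\zeta_{\beta_l}\theta_l(y_l-\bar\xi_l)\big]\Big\|_{\cY^p_j}\ls\eps.
\end{equation}

\emph{Step 3: absorption.} On $[0,T]$ we have $w_j=O_T(\la x\ra^{-p})$, so $A=\eps+\sum_j\|w_j\|_{\cX^p_j}$ is finite. Fix $l$ with $b=\beta_l\ne\beta_j$. Since $\xi_l-\bar\xi_l=O(\eps\tau^{-3/2})$, we can write
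$$y_l-\bar\xi_l=\kappa\dx\vartheta_l+\tilde w,\qquad\kappa(0)=0,\quad|\kappa'|\ls A\tau^{-1},\quad|\tilde w|\ls A\tau^{-p/2},$$
with $\kappa=0$ if $p<2$. By \eqref{linB}, \eqref{eqy} and \eqref{dy},
$$(D_b-a_l\dx^2)\tilde w+2c_{ll}\dx(\theta_l\tilde w)=O(A\tau^{-2})\qquad\text{on }\operatorname{supp}\zeta_b.$$
Multiply this by $\zeta_b\theta_l$ and use the Leibniz rule to move all $x$-derivatives off $\tilde w$. For $P=\zeta_b\theta_l\tilde w$ this gives
$$|P|\ls\eps A\tau^{-p/2}g_b,\qquad D_bP=\sum_{i=0}^2\dx^iR_i,\qquad|R_i|\ls\eps A\tau^{-p/2-1+i/2}g_b.$$
Since $p/2\ge p-1$, Lemma \ref{negl}(2) yields $\|\cT_jP\|_{\cY^p_j}\ls\eps A$.

The coefficient $\kappa$ may grow logarithmically, but its contribution is an exact derivative:
$$2\kappa\theta_l\dx\vartheta_l=\dx(\kappa\sfm_l\vartheta_l^2).$$
By the last assertion of Lemma \ref{nonres}, its image under $\cT_j$ is $O(\eps A\omega_*)$. Inserting the cutoff $\zeta_b$ changes this source only by an exponentially small term.

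Now \eqref{eqw} and Lemma \ref{volt} give $A\ls\eps+\eps A$. Hence $A\ls\eps$ uniformly in $T$, and so $w_j=O(\eps\cR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(1) On the ray $x=st$ we have $d\sim t$. So $\theta_j$, the sum of the waves with $i\ge2$, and $\cR$ are all $o(t^{-3/2})$. Formula \eqref{wake} follows from the derivative of \eqref{Aas} with $\alpha=\frac12$.

By \eqref{cjl}, $\varsigma_{jl}c_{jl}>0$ for $j=\pm1$ and all $l\ne j$. The coefficient of $E_1$ in \eqref{wake} is therefore a combination, with positive weights, of all $\|\Theta_l\|^2_{L^2}$ with $\beta_l<s$. The coefficient of $E_{-1}$ is such a combination of those with $\beta_l>s$. Both vanish only if every $\sfm_l$ is zero.

(2) An exponent larger than $\gamma_0$ fails at $t=0$. An exponent larger than $1$ would give $f(t,st)=o(t^{-3/2})$. By (1), this is false for compactly supported data with some $\sfm_j\ne0$.

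(3) Take $f_0=\eps x\la x\ra^{-p_0-1}\chi_2/\|\chi_2\|_k$. Then $\Phi(0)=0$ and all $\sfm_j$ vanish, so $f^a=0$. By Theorem \ref{th2} and \eqref{bil}, $\mathcal N=O(\eps^2\cR^2)$. Hence $\cT_2\mathcal N_2=O(\eps^2\tau^{-p_0/2})$, by \eqref{J2} if $p_0<2$ and by \eqref{J5} if $p_0=2$.

With $w_0=\la f_0,\chi_2\ra$, the linear term in $u_2$ is $\sfh_2(t)*w_0+O(\eps\tau^{-1})$. At $x=\sqrt t$ and for large $t$,
$$\sfh_2(t)*w_0=\int_0^\infty\big(\sfh_2(t,x-y)-\sfh_2(t,x+y)\big)w_0(y)\,dy\gtrsim\frac1t\int_0^{\sqrt t}yw_0(y)\,dy\gtrsim\eps\cR(t,\sqrt t).$$
For small $\eps$, the claim follows from \eqref{ff1}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPW} G. van Baalen, N. Popovi\'c and C. E. Wayne, Long tails in the long-time asymptotics of quasi-linear hyperbolic-parabolic systems of conservation laws, SIAM J. Math. Anal. 39 (2008), 1951--1977.
\bibitem{CWW} H.-T. Chang, H. Wang and K.-C. Wu, Time-asymptotic expansion and fluid approximation of the 1D Boltzmann equation with hard potentials, arXiv:2610.34174.
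\bibitem{CL} I-L. Chern and T.-P. Liu, Convergence to diffusion waves of solutions for viscous conservation laws, Comm. Math. Phys. 110 (1987), 503--517.
\bibitem{Glassey} R. T. Glassey, The Cauchy Problem in Kinetic Theory, SIAM, Philadelphia, 1996.
\bibitem{Guo1} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, Comm. Pure Appl. Math. 55 (2002), 1104--1135.
\bibitem{Guo2} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010), 713--809.
\bibitem{Koike} K. Koike, Time-asymptotic expansion with pointwise remainder estimates for 1D viscous compressible flow, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{LYZ1} H.-L. Li, T. Yang and M. Zhong, Spectrum analysis and optimal decay rates of the bipolar Vlasov-Poisson-Boltzmann equations, Indiana Univ. Math. J. 65 (2016), 665--725.
\bibitem{LYZ2} H.-L. Li, T. Yang and M. Zhong, Green's function and pointwise space-time behaviors of the Vlasov-Poisson-Boltzmann system, Arch. Ration. Mech. Anal. 235 (2020), 1011--1057.
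\bibitem{LWSX} R. Li, G. Wang, X. Song and L. Xu, Limiting pointwise decay for the compressible isentropic Navier-Stokes equations, arXiv:2609.11707.
\bibitem{LQZ} Y. Li, L. Qiu and M. Zhong, Green's function and pointwise space-time behaviors of the three-dimensional modified Vlasov-Poisson-Boltzmann system, arXiv:2604.13703.
\bibitem{LZ} Y. Li and M. Zhong, Green's function and pointwise behaviors of the one-dimensional modified Vlasov-Poisson-Boltzmann system, arXiv:2303.13021.
\bibitem{LY} T.-P. Liu and S.-H. Yu, The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation, Comm. Pure Appl. Math. 57 (2004), 1543--1608.
\bibitem{LiuZeng} T.-P. Liu and Y. Zeng, Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws, Mem. Amer. Math. Soc. 125 (1997), no. 599.
\bibitem{TXZ} Z. Tan, L. Xu and S. Zhao, Exact hydrodynamic asymptotics and nonlinear cancellation for the bipolar Vlasov-Poisson-Boltzmann system, arXiv:2612.13090.
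\end{thebibliography}

\end{document}
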